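\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\J}{\mathscr J}
\newcommand{\Ann}{\mathrm{Ann}_S}
\newcommand{\Ind}{\mathrm{Ind}_{G_J}^S}
\newcommand{\Coind}{\mathrm{Coind}_{G_J}^S}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{Thm}{Theorem}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\title[The Clifford-Munn-Ponizovski{\u\i} theorem]{A short proof of the Clifford-Munn-Ponizovski{\u\i} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Clifford-Munn-Ponizovski{\u\i} theorem matches the simple modules of a
finite semigroup with those of its maximal subgroups. Ganyushkin, Mazorchuk
and Steinberg proved it over any commutative ring, realizing each simple
module as the top of an induced module and as the socle of a coinduced one.
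We give a simpler proof of their full statement. The apex of a simple module
is read off from the stabilizer of a single vector, and two identities take
the place of Green's lemma on idempotents and the adjunctions behind it. No
result of semigroup theory is assumed.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The classification of the irreducible representations of a finite semigroup
by those of its maximal subgroups is due to Clifford~\cite{Clifford},
Munn~\cite{Munn1,Munn2} and Ponizovski{\u\i}~\cite{Poni}. Their arguments,
and the explicit constructions of Lallement and Petrich~\cite{LP} and of
Rhodes and Zalcstein~\cite{RZ}, depend on the structure of $0$-simple
semigroups. Ganyushkin, Mazorchuk and Steinberg~\cite{GMS} removed this
dependence and allowed any commutative ring of coefficients. Theirs is the
simplest earlier proof we know, and it is the one followed
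in~\cite{IRS} and~\cite[Chapters~4 and~5]{Book}. It has two steps. The first
finds the apex of a simple module as a minimal $\J$-class not annihilating
it, and shows that this class contains an idempotent by quoting the criterion
$J^2\cap J\neq\emptyset$ for regularity. The second is a lemma of
J.~A.~Green~\cite[6.2]{Green}, proved using two adjunctions, their unit and
counit isomorphisms, and the exactness of restriction. The induced and the
coinduced module are treated separately, each with its own uniqueness
argument.

The purpose of this note is to simplify both steps. In the first, we choose a
non-zero vector with smallest orbit and obtain the required idempotent as a
product of elements fixing that vector. Neither the order on $\J$-classes nor
the regularity criterion is needed. In the second, we write down one map
$\Phi$ from the induced to the coinduced module, and observe that on both
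modules the relevant multiplications factor through $\Phi$
(Lemma~\ref{identities}). This gives both constructions and their isomorphism
at once, and leaves a single uniqueness argument. It uses none of the
functorial facts listed above.

The division into two steps and the proof of part~(1) of Theorem~\ref{main}
are taken from~\cite{GMS}. The map $\Phi$ is also known: it is the sandwich
matrix of~\cite{RZ} without coordinates, and its image is an instance of the
intermediate extension of~\cite{BBD}. Closest to our second step is the work
of Izhakian, Rhodes and Steinberg~\cite[Section~3.1]{IRS}, who find the kernel
and image of $\Phi$ as a consequence of the classification. We use $\Phi$ to
prove the classification. Passing to a minimal orbit, and multiplying elements
together to land in all their ideals, are familiar devices in automata theory.
Apexes of transitive actions go back to Rhodes; see~\cite[Lemma~2.1]{MS},
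where the proof again uses a minimal $\J$-class and the regularity criterion.

We now fix notation. Throughout, $S$ is a finite semigroup and $S^1$ is $S$
with an identity adjoined. Put $J(s)=S^1sS^1$. The \emph{$\J$-class} of $s$
consists of the elements $t$ with $J(t)=J(s)$. A $\J$-class is \emph{regular}
if it contains an idempotent, and $\mathscr U(S)$ is the set of regular
$\J$-classes. For a $\J$-class $J$ and any $e\in J$, the set
\[
I_J=\{s\in S\mid e\notin J(s)\}
\]
is a (possibly empty) ideal that does not depend on $e$. It determines $J$:
if $I_J=I_{J'}$, $e\in J$ and $e'\in J'$, then $e\in J(e')$ and $e'\in J(e)$.
For an idempotent $e$, the \emph{maximal subgroup} $G_e$ is the group of units
of the monoid $eSe$. We use two standard consequences of the pigeonhole
principle, and include their proofs.

\begin{Fact}\label{power}
Every $s\in S$ has an idempotent power.
\end{Fact}
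\begin{proof}
There are $i,p\geq 1$ with $s^i=s^{i+p}$, and then $s^{2ip}=s^{ip}$.
\end{proof}

\begin{Fact}\label{units}
If $e$ is an idempotent in the $\J$-class $J$, then $eSe\setminus I_J=G_e$.
\end{Fact}
\begin{proof}
If $g\in G_e$, then $e=gg^{-1}\in J(g)$. Conversely, let $x\in eSe$ and
$e=axb$ with $a,b\in S^1$. Then $e=(eae)x(ebe)$. Right multiplications by
these three factors are self-maps of the finite set $eSe$ whose composite is
the identity, so each is a permutation. Hence $x^n=ex^n=e$ for some $n\geq 1$.
\end{proof}

\section{Apexes and the Construction of Simple Modules}

Let $K$ be a commutative ring with unit. A \emph{$KS$-module} is a $K$-module
with a right action of $S$ by $K$-linear maps; modules over a group algebra
are unital. A $KS$-module $M$ is \emph{simple} if $MS\neq 0$ and its only
submodules are $0$ and $M$. In that case the submodule $\{m\mid mS=0\}$ is
zero, so $mKS=M$ for every non-zero $m\in M$. For any $KS$-module $M$, the set
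$\Ann(M)=\{s\in S\mid Ms=0\}$ is an ideal of $S$.

\begin{Def}[Munn]
A $KS$-module $M$ has apex $J\in\mathscr U(S)$ if $\Ann(M)=I_J$.
\end{Def}

Since $I_J$ determines $J$, a module has at most one apex. Since $\Ann(M)$ is
an ideal, $M$ has apex $J$ exactly when it is annihilated by $I_J$ but not by
a given element of $J$. We begin with the existence of apexes.

\begin{Thm}[Munn, Ponizovski{\u\i}]\label{apex}
Every simple $KS$-module $M$ has an apex.
\end{Thm}
\begin{proof}
Choose $0\neq m\in M$ so that the finite set $mS^1$ is as small as possible.
Suppose $Ms\neq 0$. As $mS$ spans $M$, we have $mus\neq 0$ for some $u\in S$.
By minimality the inclusion $musS^1\subseteq mS^1$ is an equality, so $m=musb$
for some $b\in S^1$. Thus $t_s=usb$ lies in $J(s)$ and fixes $m$.

Multiply the elements $t_s$, for all $s$ with $Ms\neq 0$, in any order, and
let $e$ be an idempotent power of this non-empty product. Then $e\in J(s)$
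whenever $Ms\neq 0$. On the other hand $me=m\neq 0$, so $e\notin J(s)$
whenever $Ms=0$. Hence the $\J$-class of $e$ is an apex of $M$.
\end{proof}

Choose an idempotent $e_J$ in each $J\in\mathscr U(S)$ and put $G_J=G_{e_J}$.
For a fixed $J$ we abbreviate $e=e_J$, $G=G_J$ and $A=KS/KI_J$. The
$A$-modules are the $KS$-modules annihilated by $I_J$. The algebra $A$ has
basis $S\setminus I_J$, so Fact~\ref{units} gives $eAe=KG$. To a $KG$-module
$V$ are attached the $A$-modules
\[
\Ind(V)=V\otimes_{KG}eA,\qquad \Coind(V)=\Hom_{KG}(Ae,V),
\]
with actions $(v\otimes a)b=v\otimes ab$ and $(fb)(x)=f(bx)$ for $b\in A$. If
$a\in eA$ and $x\in Ae$, then $ax\in KG$, so we may define
\[
\Phi\colon \Ind(V)\to\Coind(V),\qquad \Phi(v\otimes a)(x)=v\cdot ax.
\]
By associativity, $\Phi$ is well defined and $A$-linear. Note that
\begin{equation}\label{evaluate}
\Phi(v\otimes e)(e)=v.
\end{equation}

\begin{Lemma}\label{identities}
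For all $w\in\Ind(V)$, $f\in\Coind(V)$ and $x\in Ae$,
\[
wx=\Phi(w)(x)\otimes e\qquad\text{and}\qquad fx=\Phi(f(x)\otimes e).
\]
\end{Lemma}
\begin{proof}
It suffices to check the first identity for $w=v\otimes a$, where it reads
$v\otimes ax=(v\cdot ax)\otimes e$; this holds because $ax\in KG$. For the
second, let $y\in Ae$. Then $xy=x(ey)$ with $ey\in KG$, and so
\[
(fx)(y)=f(xy)=f(x)\cdot ey=\Phi(f(x)\otimes e)(y).\qedhere
\]
\end{proof}

We can now prove the theorem in the form given to it in~\cite{GMS}.

\begin{Thm}[Clifford, Munn, Ponizovski{\u\i}]\label{main}
Let $S$ be a finite semigroup, $K$ a commutative ring with unit and
$J\in\mathscr U(S)$.
\begin{enumerate}
\item For each simple $KS$-module $M$ with apex $J$, the $KG_J$-module $Me_J$
is simple.
\item For each simple $KG_J$-module $V$, the module $\Ind(V)$ has a unique
maximal submodule, namely
\[
N=\{w\in\Ind(V)\mid wKSe_J=0\}.
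\]
Up to isomorphism, $\Ind(V)/N$ is the only simple $KS$-module $M$ with apex
$J$ and $Me_J\cong V$.
\item For each simple $KG_J$-module $V$, the module $\Coind(V)$ has a unique
minimal submodule, namely $\Coind(V)e_JKS$. It too is the only simple
$KS$-module $M$, up to isomorphism, with apex $J$ and $Me_J\cong V$.
\end{enumerate}
Hence the isomorphism classes of simple $KS$-modules correspond bijectively to
the pairs $(J,[V])$, where $J\in\mathscr U(S)$ and $[V]$ is an isomorphism
class of simple $KG_J$-modules. In particular, over a field, the irreducible
representations of $S$ correspond bijectively to those of the groups $G_J$.
\end{Thm}
\begin{proof}
For (1), we have $Me\neq 0$, and each non-zero $m\in Me$ satisfies
$mKG=meAe=mAe=Me$.

We prove (2) and (3) together. Put $P=\Ind(V)$, $C=\Coind(V)$ and $L=\Phi(P)$.
By \eqref{evaluate}, the $KG$-linear map $\iota\colon V\to Le$ given by
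$\iota(v)=\Phi(v\otimes e)$ is injective. If $0\neq v\in V$, then $vKG=V$, and
therefore
\begin{equation}\label{generate}
(v\otimes e)A=P\qquad\text{and}\qquad \iota(v)A=L\neq 0.
\end{equation}

The first identity of Lemma~\ref{identities} shows that $wx=0$ if and only if
$\Phi(w)(x)=0$. So $N=\ker\Phi$ is a proper submodule and $P/N\cong L$. If
$w\notin N$, the same identity gives $wx=v\otimes e$ for some $x\in Ae$ and
$v\neq 0$, whence $wA=P$. Thus $N$ contains every proper submodule of $P$.

If $0\neq f\in C$, the second identity gives $fx=\iota(v)$ for some $x\in Ae$
and $v\neq 0$, whence $fA\supseteq L$. Thus $L$ lies in every non-zero
submodule of $C$. Taking $x=e$ in that identity yields
$Ce\subseteq\iota(V)\subseteq Le\subseteq Ce$. Hence $Le\cong V$ and, by
\eqref{generate}, $CeKS=L$. As $Le\neq 0$ and $LI_J=0$, the module $L$ is
simple with apex $J$.

Finally, let $M$ be simple with apex $J$ and let $\theta\colon Me\to V$ be a
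$KG$-isomorphism. Sending $m$ to the function $x\mapsto\theta(mx)$ defines an
$A$-linear map $M\to C$, which is non-zero, as one sees at $x=e$. Its image is
then a simple submodule isomorphic to $M$. This submodule contains $L$, so it
equals $L$.

The bijection follows from (1) and (2), since by Theorem~\ref{apex} every
simple $KS$-module has exactly one apex.
\end{proof}

We close by relating the proof to the matrix constructions. Let $K$ be a
field, let $V$ afford $\varphi\colon G\to GL_r(K)$, and extend $\varphi$ by
zero to $eSe$. An element of $\Coind(V)$ is determined by its values on
$Se\setminus I_J$, and $\Phi(v\otimes a)$ takes the value $v\varphi(ax)$ at
$x$. So the simple module $L$ is the row space of the block matrix
\[
\bigl(\varphi(ax)\bigr)_{a\in eS\setminus I_J,\ x\in Se\setminus I_J}.
\]
Keeping one $a$ and one $x$ from each $G$-orbit does not change the rank, and
leaves the image under $\varphi$ of a sandwich matrix of $J$. This is the
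description found in~\cite{RZ} and~\cite[Section~3.1]{IRS}.

\end{document}
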